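\documentclass[aps,twocolumn,groupedaddress,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal delay of a spontaneously emitted photon by $N$ three-level atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how faithfully $N$ three-level atoms can delay a spontaneously
emitted photon. For a source with decay rate $\gamma$ and a delay $T$, we write
the fidelity as $F=[(2/\pi)\arctan(4\pi N_{\rm eff}/\gamma T)]^2$. If the emission
time is not known in advance, every passive medium of negligible transit time
obeys $N_{\rm eff}\le N+1/2$, whatever its losses and time-dependent control
fields. For static media and bounded $\gamma T/N$ we find the optimum to second
order, $N_{\rm eff}=N-(\ln N)^2/8\pi^2+O((\ln N)^{3/2})$. It is reached by atoms
in front of a mirror, driven by resonant coupling fields of graded strength. The
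least possible infidelity is therefore asymptotic to $\gamma T/\pi^2N$, and dynamic
storage does not improve on electromagnetically induced transparency at this
order. We also extend the known single-atom center-of-gravity delay to arbitrary
scattering strength and any number of atoms.
\end{abstract}

\maketitle

\section{Introduction}

The steep dispersion of electromagnetically induced transparency (EIT) slows
light \cite{HAR92,HAU99}, and a time-dependent coupling field can stop it
\cite{FLE00,GOR07}. Purdy and Ligare \cite{PUR02} solved a fully quantized
version of the slow-light problem, in which a spontaneously emitted photon
scatters from one $\Lambda$ atom. For weak scattering they found that the temporal
center of gravity of the photon is delayed by twice the group delay. Later work
treated the reshaping of such photons in thick media \cite{SHA06} and the time
they spend as atomic excitations \cite{THO23}. The usable delay of a medium is
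known to grow linearly with the number of lossless atoms or resonators
\cite{LEN01,TUC05,ASE17}, and several delay--bandwidth limits have been derived for
static structures \cite{MIL07,HAN26}. Time modulation can evade the static limits
for a pulse that is trapped on arrival \cite{YAN04}; see Ref.~\cite{MIL26} for a
review.

We replace the single scatterer of Ref.~\cite{PUR02} by an arbitrary medium of
$N$ atoms, and ask for the largest probability that the photon emerges in its
original wave packet, delayed by $T$. The answer consists of an upper limit that
holds for all $N$ and all control fields, Eq.~(\ref{limit}), and the optimum for
static media with its sharp second-order term, Eq.~(\ref{second}). To our
knowledge neither was known, even at leading order in the regime of high
fidelity. We state the results in Secs.~\ref{s_cog}--\ref{s_opt} and give the
longer proofs in the appendices.

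\section{Review of semi-classical limits}

The phase of a lossless one-port filter with $n$ poles increases by $2\pi n$ over
the whole frequency axis. A uniform group delay $T$ on a band of angular width $W$
therefore requires $WT\le2\pi n$ \cite{LEN01}. This count does not fix the fidelity
of a pulse. Frequencies outside the band, or with the wrong group delay, also
contribute to the overlap with the delayed pulse, and the count covers neither
loss nor modulation. These gaps matter for a spontaneously emitted photon, whose
Lorentzian wings extend beyond any band.

The closest quantitative results come from approximation theory. Glover, Lam, and
Partington \cite{GLO90} used Hankel singular values to study rates of rational
approximation of delay systems. Jawecki and Singh \cite{JAW23} showed that a
unitary rational function of degree $n$ can approximate a delay uniformly on a
band with less than the maximal error precisely when $WT<2\pi(n+1)$. Fran\c{c}ois,
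Orvieto, and Bach \cite{FRA25} bounded the mean-square error of static
discrete-time filters that imitate a delay. For white noise their bounds match up
to a constant factor. For the exponentially correlated signals that correspond to
our photon, their lower bound vanishes in the regime of small error. Churilov
\cite{CHU26} recently obtained a sharp limit for the different task of broadband
absorption by a multiresonator memory.

Our results involve the largest spectral weight that fits in a given bandwidth.
For a normalized power spectrum $p(\delta)$ this is
\begin{equation}
M(W)=\sup_{|X|\le W}\int_X p(\delta)\,d\delta ,
\end{equation}
where $|X|$ is the measure of the set $X$ of detunings.

\section{Quantum mechanical model}

A source atom excited at time $\tau$ sends toward the medium the one-photon wave
packet
\begin{equation}
\varphi_\tau(t)=\sqrt\gamma\,e^{-\gamma(t-\tau)/2}\,\Theta(t-\tau).
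\end{equation}
We work in the frame rotating at the source frequency and remove the free
propagation time. With $\tilde\varphi(\delta)=\int\varphi_0(t)e^{i\delta t}dt$ and
$p=|\tilde\varphi|^2/2\pi$,
\begin{equation}
p(\delta)=\frac{\gamma/2\pi}{\delta^2+\gamma^2/4},\qquad
M(W)=\frac2\pi\arctan\frac W\gamma .
\end{equation}

Each atom of the medium has a ground level A, an excited level C, and a
metastable level B. As in Ref.~\cite{PUR02}, the B--C transition may be driven by
a quantized mode in a number state. When the probe photon is absorbed, either one
atom is in C, or one atom is in B and its coupling mode has gained a photon. The
medium thus has $n=2N$ states with one excitation.

We assume that the transit time across the medium is negligible. The vector
$\mathbf c$ of the $n$ amplitudes and the guided one-photon amplitudes then obey
input--output equations \cite{GAR85},
\begin{equation}
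\dot{\mathbf c}=\mathsf A\mathbf c+\mathsf Bu_{\rm in},\qquad
u_{\rm out}=\mathsf C\mathbf c+\mathsf Du_{\rm in},
\label{io}
\end{equation}
with $\mathbf c=0$ before the photon arrives. Conservation of probability gives
\begin{equation}
\frac{d}{dt}\|\mathbf c\|^2\le|u_{\rm in}|^2-|u_{\rm out}|^2 .
\label{passive}
\end{equation}
Our upper limits use only Eqs.~(\ref{io}) and (\ref{passive}). The coefficients
may be any locally bounded functions of time, chosen without knowledge of $\tau$.
Losses, interactions between atoms, and interferometers are all allowed. A cavity
mode that can hold the probe photon counts as one more state. We call the medium
\emph{static} if the coefficients are constant.

By Eq.~(\ref{passive}), the map $\hat S:u_{\rm in}\mapsto u_{\rm out}$ is a
contraction. The amplitude for a faithful delay, and the fidelity guaranteed over
a window of emission times, are
\begin{equation}
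\mathcal A(\tau)=\langle\varphi_{\tau+T},\hat S\varphi_\tau\rangle,\qquad
F=\inf_{0\le\tau\le T}|\mathcal A(\tau)|^2 .
\end{equation}
A static medium has a rational transfer function $S(\delta)$ of degree at most
$n$, analytic and bounded by 1 in the upper half plane. In that case
\begin{equation}
\mathcal A=\int p(\delta)S(\delta)e^{-i\delta T}d\delta
\label{overlap}
\end{equation}
for every $\tau$.

One geometry will turn out to be optimal. Place the atoms at antinodes in front of
a mirror that closes the guide, with all transitions on resonance and no other
decay. Let atom $j$ have decay rate $\gamma_j$ and coupling Rabi frequency
$\omega_j$. Its amplitudes $c_j$ and $d_j$ in levels C and B satisfy
\begin{align}
\dot c_j&=-\tfrac i2\omega_jd_j-\tfrac12\sqrt{\gamma_j}\,(u_{\rm in}+u_{\rm out}),
\nonumber\\
\dot d_j&=-\tfrac i2\omega_jc_j,\qquad
u_{\rm out}=u_{\rm in}+\sum_j\sqrt{\gamma_j}\,c_j .
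\end{align}
For time dependence $e^{-i\delta t}$ these give
$u_{\rm out}-u_{\rm in}=iK(u_{\rm out}+u_{\rm in})$, so that
\begin{equation}
S=\frac{1+iK}{1-iK},\qquad
K(\delta)=\sum_j\frac{\gamma_j\delta/2}{\omega_j^2/4-\delta^2}.
\label{foster}
\end{equation}
For one atom, the weak-scattering model of Ref.~\cite{PUR02} has
\begin{equation}
S=1+f\,\frac{iK}{1-iK}
\label{single}
\end{equation}
with $f\ll1$. The value $f=1$ describes an open guide, and $f=2$ gives
Eq.~(\ref{foster}).

\section{Center-of-gravity delay at any scattering strength}
\label{s_cog}

We first extend the result of Ref.~\cite{PUR02} to any static medium with
$S(0)\ne0$. Let $t_g(\delta)=d\arg S/d\delta$ and
$G(\delta)=|S(\delta)/S(0)|^2$. Since $d\arg\tilde\varphi/d\delta=\pi p$, Parseval's
theorem gives the shift of the center of gravity as
\begin{equation}
\Delta t=\frac{\int pG\,(t_g+\pi p)\,d\delta}{\int pG\,d\delta}-\frac1\gamma .
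\end{equation}
This is an instance of the separation into group and reshaping delays due to
Peatross, Glasgow, and Ware \cite{PEA00}.

Now let $\gamma\to0$. The even part of $G-1$ is bounded and is $O(\delta^2)$, so
$\pi\int p^2G=1/\gamma+O(\gamma)$. Dominated convergence gives $\int pGt_g\to t_g(0)$
and $\int pG=1-\gamma t_r+o(\gamma)$, where $t_r$ is the principal value below. Hence
\begin{equation}
\Delta t\to t_g(0)+t_r,\qquad
t_r=\frac1{2\pi}\,{\rm P}\!\!\int\frac{1-G}{\delta^2}\,d\delta .
\end{equation}
Write $S/S(0)$ as a ratio of factors $1-\delta/\zeta$, each of which has
${\rm P}\!\int\delta^{-2}\ln|1-\delta/\zeta|^2d\delta=2\pi|{\rm Im}\,\zeta|/|\zeta|^2$.
The poles lie in the lower half plane, so $1-G\le-\ln G$ gives
\begin{equation}
t_r\le\sum_{\rm poles}\frac{|{\rm Im}\,\zeta|}{|\zeta|^2}
-\sum_{\rm zeros}\frac{|{\rm Im}\,\zeta|}{|\zeta|^2}\le t_g(0).
\end{equation}
At a point of perfect transparency $G\le1$, and therefore
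\begin{equation}
t_g(0)\le\lim_{\gamma\to0}\Delta t\le2t_g(0).
\end{equation}
For Eq.~(\ref{single}) we have $t_g(0)=fK'(0)$ and $1-G=(2f-f^2)K^2/(1+K^2)$. The
integral $\int K^2(1+K^2)^{-1}\delta^{-2}d\delta=\pi K'(0)$ then yields
\begin{equation}
\lim_{\gamma\to0}\Delta t=(2-f/2)\,t_g(0).
\end{equation}
The factor 2 of Ref.~\cite{PUR02} is thus the largest possible. It falls to $3/2$
in an open guide and to 1 in front of a mirror. Because distortion alone can move
the center of gravity, we use the fidelity from here on.

\section{Limit on the fidelity for arbitrary control}
\label{s_lim}

\emph{For any medium with $n$ states, and any set $J$ of emission times of positive
measure contained in an interval of length $T$,}
\begin{equation}
\frac1{|J|}\int_J|\mathcal A(\tau)|\,d\tau\le
\frac2\pi\arctan\frac{2\pi(n+1)}{\gamma|J|}.
\label{general}
\end{equation}
The proof is in Appendix~\ref{a_lim}. Its idea is that no photon emitted in $[0,T]$
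should have left by time $T$. At that moment all of these wave packets must be held
in the $n$ states of the medium and the one excited state of the source.

We define $N_{\rm eff}$ by
\begin{equation}
\sqrt F=\frac2\pi\arctan\frac{4\pi N_{\rm eff}}{\gamma T}.
\label{neff}
\end{equation}
Taking $J=[0,T]$ and $n=2N$ in Eq.~(\ref{general}) gives
\begin{equation}
N_{\rm eff}\le N+\tfrac12
\label{limit}
\end{equation}
for all $N$, $\gamma$, and $T$. For example, a delay of ten source lifetimes with
$F=0.99$ requires at least 101 atoms.

A static reciprocal medium that transmits between two ports must delay photons
travelling in both directions. This is the situation in an open guide, and the
same proof gives the stronger limit $N_{\rm eff}\le(N+1)/2$.

\section{The optimal static medium}
\label{s_opt}

\emph{Fix a constant $C$, and let $N\to\infty$ with $0<\gamma T\le CN$. The largest
fidelity among static media with at most $2N$ states is given by Eq.~(\ref{neff})
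with}
\begin{equation}
N_{\rm eff}=N-\frac{(\ln N)^2}{8\pi^2}+O\big((\ln N)^{3/2}\big).
\label{second}
\end{equation}
\emph{The error term is uniform in $\gamma T$, and $N$ atoms in the geometry of
Eq.~(\ref{foster}) achieve this value.}

A perfect delay corresponds to $K=\tan(\delta T/2)$. The partial fractions of the
tangent have the form of Eq.~(\ref{foster}), with
\begin{equation}
\gamma_j=\frac8T,\qquad\omega_j=\frac{2\pi(2j-1)}T,\qquad j=1,2,\dots
\label{comb}
\end{equation}
The dressed states of these atoms form a frequency comb. Impedance-matched combs
are familiar from photon-echo and multiresonator memories \cite{AFZ10,MOI17}, and
the parameters of small ones have been optimized \cite{PER17}.

Truncating the comb at $j=m$ leaves a phase error of order one across the band.
In Appendix~\ref{a_con} we show that the omitted atoms can be replaced by only
$(\ln m)^2/8\pi^2+O((\ln m)^{3/2})$ compensating atoms. We construct two media, one
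with the comb (\ref{comb}) and one with the comb displaced by half a spacing. Both
have $N_{\rm eff}=N-O(\ln^2N)$, and at least one satisfies Eq.~(\ref{second}).
Neither design depends on $\gamma$.

Appendix~\ref{a_sec} proves that no static medium does better. Analyticity forces a
medium that is accurate inside the band to wind its phase slowly outside the band,
and these windings use up states without contributing to the overlap. The
coefficient $1/\pi^2$ recalls the logarithmic term of Landau and Widom for time- and
band-limited signals \cite{LAN80}, although we do not use their result.

Equations (\ref{limit}) and (\ref{second}) together give the least infidelity,
with or without time-dependent control:
\begin{equation}
1-F_{\rm opt}\sim\frac{\gamma T}{\pi^2N}
\qquad(N\to\infty,\ \gamma T/N\to0).
\label{infid}
\end{equation}
The same law holds if the fidelity is averaged over $0\le\tau\le T$
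(Appendix~\ref{a_lim}). Dynamic storage can therefore gain at most the equivalent
of $O(\ln^2N)$ atoms. A balanced Michelson interferometer with identical
$N/2$-atom media in its arms transmits with amplitude $S$ in both directions, so
the reciprocal limit is also reached to leading order.

The leading behavior extends to other pulses. For any normalized wave packet, as
$T\to\infty$ with $N/T\to\rho\in(0,\infty)$, every choice of control obeys
\begin{equation}
\limsup\sqrt F\le M(4\pi\rho).
\label{shape}
\end{equation}
If the spectrum is even and nonincreasing in $|\delta|$, as for a Gaussian pulse, the
compensated comb (\ref{comb}) attains this limit (Appendix~\ref{a_sha}).

\section{Conclusion}

We have found the optimal fidelity with which $N$ three-level atoms delay a
spontaneously emitted photon. A static arrangement of EIT atoms is optimal to
leading order among all passive media with arbitrary control, when the emission
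time is unknown. For static media we have also determined the second-order term.

The upper limits hold in the presence of loss, but the media that attain them are
lossless and use a mirror. We have not determined the optimum at a prescribed rate
of emission into free space, or for atoms in an open guide with no other optics.
Media with an appreciable transit time, which store light in the field itself, lie
outside the model.

\appendix

\section{Proof of the limit for arbitrary control}
\label{a_lim}

We begin with an inequality for any normalized wave packet, proved by the method
that Li and Yau used for eigenvalue sums \cite{LI83}. If $f_1,\dots,f_r$ are
orthonormal, then
\begin{equation}
\sum_{a=1}^r\int_J|\langle f_a,\varphi_\tau\rangle|^2d\tau\le|J|\,M(2\pi r/|J|).
\label{liyau}
\end{equation}
Define the Hilbert--Schmidt operator $\mathcal Vh=\int_Jh(\tau)\varphi_\tau\,d\tau$
on $L^2(J)$. The left side equals $\sum_a\|\mathcal V^\dagger f_a\|^2$. It is at most
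the sum of the $r$ largest eigenvalues of $\mathcal V\mathcal V^\dagger$, which are
also those of $\mathcal V^\dagger\mathcal V$. With orthonormal eigenfunctions
$h_a\in L^2(J)$, this sum is
\begin{equation}
\sum_a\|\mathcal Vh_a\|^2=\int p(\delta)\sum_a|\tilde h_a(\delta)|^2d\delta .
\end{equation}
Bessel's inequality gives $\sum_a|\tilde h_a|^2\le|J|$, and Parseval's theorem gives
$\int\sum_a|\tilde h_a|^2=2\pi r$. Under these constraints the integral is largest
when the weight $|J|$ is placed where $p$ is largest. This proves
Eq.~(\ref{liyau}).

Now take $J\subset[0,T]$. Let $\Pi$ multiply by $\Theta(t-T)$, and let $\mathcal T$
delay by $T$. Since $\varphi_{\tau+T}$ vanishes before $T$,
\begin{equation}
\mathcal A(\tau)=\langle\varphi_\tau,Y\varphi_\tau\rangle,\qquad
Y=\mathcal T^{-1}\Pi\hat S .
\end{equation}
The exponential packet splits as
\begin{equation}
\varphi_\tau=(1-\Pi)\varphi_\tau+e^{-\gamma(T-\tau)/2}\varphi_T .
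\end{equation}
The first term vanishes after $T$, so the output it produces after $T$ is a linear
function of $\mathbf c(T)\in\mathbb C^n$. The second term is a multiple of one fixed
function. On the closed span of these packets, $Y$ is therefore a contraction of rank
$r\le n+1$.

Its singular value decomposition $Y=\sum_as_a|g_a\rangle\langle f_a|$ has $s_a\le1$,
and hence
\begin{equation}
|\mathcal A(\tau)|\le\tfrac12\sum_a\left(|\langle f_a,\varphi_\tau\rangle|^2
+|\langle g_a,\varphi_\tau\rangle|^2\right).
\end{equation}
Applying Eq.~(\ref{liyau}) to both families proves Eq.~(\ref{general}).

For a static reciprocal two-port medium, apply the argument to both directions at
once. The rank is at most $n+2$, the functions $h_a$ have two components, and the
Bessel bound is $2T$. The two transmission amplitudes are equal, so
$2T|\mathcal A|\le2T\,M(\pi(n+2)/T)$. This is the limit $N_{\rm eff}\le(N+1)/2$.

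Finally we bound the mean fidelity $\bar F=T^{-1}\int_0^T|\mathcal A|^2d\tau$. Let
$a(s)$ be the decreasing rearrangement of $|\mathcal A|$ on $[0,T]$.
Equation~(\ref{general}) gives $\int_0^sa\le\Psi(s)$, where
\begin{equation}
\Psi(s)=s\left(1-\tfrac2\pi\arctan\kappa s\right),\quad\kappa=\frac\gamma{2\pi(n+1)}.
\end{equation}
The derivative $\Psi'$ is positive and decreasing, with $0\le1-\Psi'\le4\kappa s/\pi$.
Integrating by parts twice gives $\int a^2\le\int a\Psi'\le\int\Psi'^2$. Therefore
\begin{equation}
1-\bar F\ge\frac4\pi\arctan\kappa T-\frac{16(\kappa T)^2}{3\pi^2},
\end{equation}
whose leading term is that of Eq.~(\ref{infid}).

\section{Construction of the compensated comb}
\label{a_con}

In this appendix and the next we use the variable $x=\delta T/2\pi$. The normalized
spectrum and the overlap become
\begin{equation}
p(x)=\frac{b/\pi}{b^2+x^2},\qquad\mathcal A=\int p\,Se^{-2\pi ix}dx,
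\end{equation}
with $b=\gamma T/4\pi=O(N)$. Equation~(\ref{neff}) says that $|\mathcal A|$ is the
weight of $p$ on $|x|\le N_{\rm eff}$. A term $(2x/\pi)\mu/(x_*^2-x^2)$ in $K$, with
$\mu>0$, represents one atom with decay rate $8\mu/T$ and Rabi frequency
$4\pi x_*/T$.

For an integer $m$ define the two combs
\begin{equation}
C_0=\frac1\pi\sum_{\substack{h\in\mathbb Z+1/2\\|h|<m}}\frac1{h-x},\qquad
C_1=\frac1\pi\sum_{\substack{h\in\mathbb Z\\|h|\le m}}\frac1{h-x}.
\end{equation}
They require $m$ and $m+1$ atoms, the pole at $h=0$ being an undriven atom. Their
remainders are $R_0=\tan\pi x-C_0$ and $R_1=-\cot\pi x-C_1$. We have
\begin{equation}
R_0=\frac{2x}{\pi m}\,\mathcal G(z),\qquad\mathcal G(z)=\sum_{j>m}\frac1{\xi_j+z},
\end{equation}
where $\xi_j=[(j-\frac12)^2-m^2]/m$ and $z=(m^2-x^2)/m$. Note that $\xi_{m+i}\ge i$.
In the band $|x|\le m$ we have $d\le z\le m$, with $d=m-|x|$.

\subsection{Rational quadrature}

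We use a standard estimate for multipoint Pad\'e approximants \cite{GON78}, and
include its proof. Let $g(z)=\sum(\xi_j+z)^{-1}$ be a finite sum over points in
$[\alpha,\beta]$, with $\alpha>0$. Let $r=P/Q$ be real, with $P$ and $Q$ of degree at
most $k$ and $Q\ne0$ on $[\alpha,\beta]$. Then there is a sum
$g_*=\sum\mu_i/(\xi_i^*+z)$ of at most $k$ terms, with $\mu_i>0$ and
$\xi_i^*\in[\alpha,\beta]$, such that for $z\ge0$
\begin{equation}
0\le g(z)-g_*(z)\le g(z)\max_j\left|\frac{r(\xi_j)}{r(-z)}\right|^2 .
\label{quad}
\end{equation}

If there are at most $k$ points, take $g_*=g$. Otherwise apply $k$-point Gauss
quadrature to the weights $Q(\xi_j)^{-2}$, and multiply each resulting weight by
$Q(\xi_i^*)^2$. The new rule reproduces the sum over $\xi_j$ of any function
$P_1/Q^2$ with $\deg P_1\le2k-1$. The function $[1-r(\xi)^2/r(-z)^2]/(\xi+z)$ has
this form, so
\begin{equation}
g-g_*=\frac1{r(-z)^2}\left[\sum_j\frac{r(\xi_j)^2}{\xi_j+z}
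-\sum_i\frac{\mu_i\,r(\xi_i^*)^2}{\xi_i^*+z}\right].
\end{equation}
Dropping the second sum gives the upper bound. The rule does not depend on $P$, and
choosing $P=\prod_i(\xi-\xi_i^*)$ gives the lower bound.

Zolotarev's rational function of degree $k$ is real, and the ratio of its maximum
modulus on $[1,\nu]$ to its minimum modulus on $[-\nu,-1]$ is at most
$4\exp[-\pi^2k/\ln4\nu]$ \cite{BEC17}. A real M\"obius map takes these intervals to
$[\alpha,\beta]$ and $[-\infty,0]$ when $(1+\nu)^2/4\nu=\beta/\alpha$, and then
$\nu\le4\beta/\alpha$. With this choice of $r$, Eq.~(\ref{quad}) gives
\begin{equation}
0\le g-g_*\le16\exp\left[-\frac{2\pi^2k}{\ln(16\beta/\alpha)}\right]g
\qquad(z\ge0).
\label{zol}
\end{equation}

\subsection{The compensating atoms}

Discard the terms with $j>m^2$, which changes $\mathcal G$ by $O(1/m)$. Put
$\sigma=\sqrt{\ln m}$ and $I=\lceil\sigma\rceil$. For $i=1,\dots,I$, let $g_i$
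collect the terms with $e^{(i-1)\sigma}\le\xi_j<e^{i\sigma}$. By Eq.~(\ref{zol}),
$g_i$ can be approximated with relative error at most $e^{-i\sigma/2}/I$ using
\begin{equation}
k_i=\left\lceil\frac{(\sigma+\ln16)(i\sigma/2+\ln16I)}{2\pi^2}\right\rceil
\end{equation}
terms. Each $g_i$ is decreasing, and its norm in $L^2(0,\infty)$ is at most
$\sum\xi_j^{-1/2}\le2e^{i\sigma/2}$. Since $z\ge d$, the total error of these blocks
has norm at most 2 in $L^2(0\le x\le m)$.

The remaining terms have $\xi_j\ge m$, and their sum is $O(1)$. For them use
Eq.~(\ref{quad}) with $r=(\xi+m/2)^{-k}$ and $k=\lceil\ln m\rceil$. The relative error
for $0\le z\le m$ is at most $9^{-k}$.

We obtain an approximation $\mathcal G_*$ with
\begin{equation}
\int_{-m}^m(\mathcal G-\mathcal G_*)^2dx=O(1).
\label{l2}
\end{equation}
Its number of terms is at most
\begin{equation}
q=\sum_ik_i+\lceil\ln m\rceil=\frac{(\ln m)^2}{8\pi^2}+O\big((\ln m)^{3/2}\big).
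\end{equation}
Each term of $R_*=(2x/\pi m)\mathcal G_*$ is one atom, with $x_*^2=m^2+m\xi^*>m^2$.
Our two media are $K_a=C_a+R_*$ for $a=0,1$, with transfer functions $S_a$. They need
at most $N$ atoms for some $m=N-(\ln N)^2/8\pi^2+O((\ln N)^{3/2})$.

\subsection{The overlap}

Let $\lambda=p(m)$. In the band, $R_0-R_1$ is an alternating series with terms of
decreasing size, so
\begin{equation}
|R_0-R_1|\le\frac{2|x|/\pi}{(m+\frac12)^2-x^2}\le\frac{|x|}{m}\,\frac1{d+\frac12}.
\end{equation}
With Eq.~(\ref{l2}), this shows that $K_0$ and $K_1$ differ from $\tan\pi x$ and
$-\cot\pi x$, respectively, by at most $|x|\,\epsilon(x)/m$, where
$\int_{-m}^m\epsilon^2=O(1)$.

The phase of $S_a$ is $2\arctan K_a$. It therefore differs from that of
$(-1)^ae^{2\pi ix}$ by at most $2|x|\epsilon/m$, modulo $2\pi$. Using
$x^2p(x)\le m^2\lambda$ in the band, we find
\begin{equation}
{\rm Re}\int_{-m}^mp\,(-1)^aS_ae^{-2\pi ix}dx\ge\int_{-m}^mp\,dx-O(\lambda).
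\label{inband}
\end{equation}

For $|x|>m$, the difference $K_1-K_0=C_1-C_0$ is again an alternating sum. This gives
$|S_1-S_0|\le\min\{2,\,2/[\pi(|x|-m)]\}$. Since $b=O(m)$,
\begin{equation}
\int_{|x|>m}p\,|S_1-S_0|\,dx=O(\lambda\ln m).
\end{equation}
Let $\mathcal A_a$ be the overlap for medium $a$. The last two equations give
\begin{equation}
\tfrac12{\rm Re}(\mathcal A_0-\mathcal A_1)\ge\int_{-m}^mp\,dx-O(\lambda\ln m).
\end{equation}
Because $p\ge\lambda$ in the band, at least one medium has
$N_{\rm eff}\ge m-O(\ln m)$. This is the lower bound in Eq.~(\ref{second}).

Each medium can also be estimated alone. On either side of the band $K_a$ has at most
$q$ poles and increases between them, so the phase of $S_a$ varies there by at most
$2\pi(q+1)$. Integration by parts bounds the contribution to $\mathcal A_a$ from
outside the band by $O(\lambda q)$. Thus both media have $N_{\rm eff}\ge N-O(\ln^2N)$.

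\section{Second-order limit for static media}
\label{a_sec}

\subsection{Reduction to lossless media}

We use a classical averaging device. Write $S=P/Q$ in lowest terms, and let $P^\sharp$
and $Q^\sharp$ have the complex conjugate coefficients. If $|S|$ is not identically 1
on the real axis, define
\begin{equation}
B_\zeta=\frac{P+\zeta Q^\sharp}{Q+\zeta P^\sharp},\qquad|\zeta|=1 .
\end{equation}
This function has modulus 1 on the axis. It has no poles above the axis, where
$|P^\sharp/Q|<1$. It is therefore a Blaschke product of degree at most $2N$.

For all but finitely many real $x$ we have $|P|<|Q|$, and the mean of $B_\zeta(x)$ over
$\zeta$ is $S(x)$. Since $\mathcal A$ is linear in $S$, it suffices to treat a Blaschke
product $B=e^{i\theta}$ with at most $2N$ zeros $z_j$ in the upper half plane. We choose
its constant phase so that $\mathcal A\ge0$.

\subsection{The deficit}

Put $\lambda=p(N)$, $w=\min(1,p/\lambda)$, and $\Delta=\theta-2\pi x$. Define
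\begin{equation}
v=1-w\cos\Delta,\qquad D=\frac1\lambda\left(\int_{-N}^Np\,dx-\mathcal A\right).
\end{equation}
Then $0\le v\le2$. We have $p=(p-\lambda)_+ +\lambda w$ and
$2\pi\cos\Delta=\theta'\cos\Delta-(\sin\Delta)'$. Integrating by parts, with
$\int|w'|=2$ and $\int\theta'\le4\pi N$, gives
\begin{equation}
D\ge\int\left(\frac p\lambda-1\right)_+(1-\cos\Delta)\,dx+D_0-\frac1\pi,
\label{def}
\end{equation}
where $D_0=\int v\,\theta'\,dx/2\pi\ge0$.

Write $\ell=\ln N$. We will prove that
\begin{equation}
D\ge\frac{\ell^2}{4\pi^2}-O(\ell\ln\ell),
\label{goal}
\end{equation}
so we may assume $D\le\ell^2$. On $|x|\le N/2$ we have $w=1$, and $p/\lambda-1$ is
bounded below by a positive constant because $b=O(N)$. Equation~(\ref{def}) then gives
\begin{equation}
D_0\le\ell^2+1,\qquad\int_{|x|\le N/2}v\,dx=O(\ell^2).
\label{apriori}
\end{equation}

\subsection{Three estimates in the upper half plane}

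Let $P_z(x)={\rm Im}\,z/(\pi|x-z|^2)$ be the Poisson kernel. Define $V(z)=\int P_zv$
and $U(z)=-\ln|B(z)|$. Since $\theta'/2\pi=\sum_jP_{z_j}$,
\begin{equation}
D_0=\sum_jV(z_j),\qquad U(z)=\sum_j\mathfrak g(z_j,z),
\end{equation}
where $\mathfrak g(z,z')=\ln|(z-\bar z')/(z-z')|$ is the Green function. It satisfies
\begin{equation}
\int\mathfrak g(z,x+iy)\,dx=2\pi\min(y,{\rm Im}\,z).
\label{green}
\end{equation}

\emph{First estimate.} For $s,y>0$ let $X=\{x:V(x+iy)\ge s\}$. Then
\begin{equation}
s\int_XU(x+iy)\,dx\le2\pi yD_0 .
\label{e1}
\end{equation}
To see this, consider $\Gamma(z)=(2\pi y)^{-1}\int_X\mathfrak g(z,x+iy)\,dx$. It is
continuous, and harmonic off the closed set $X+iy$. By Eq.~(\ref{green}) it is at most
$\min(1,{\rm Im}\,z/y)$. Thus $V-s\Gamma$ is bounded, is nonnegative on $X+iy$, and has
a nonnegative lower limit on the real axis. The maximum principle gives $s\Gamma\le V$
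everywhere. Summing over $z=z_j$ proves Eq.~(\ref{e1}).

\emph{Second estimate.} With $y={\rm Im}\,z$,
\begin{equation}
1-V(z)\le\sqrt{2U(z)}+1/y .
\label{e2}
\end{equation}
Indeed, $1-V(z)={\rm Re}\int P_z\,w\,Be^{-2\pi ix}dx$. Replacing $B(x)$ by $B(z)$ changes
the integral by at most
\begin{equation}
\left(\int P_z|B-B(z)|^2\right)^{1/2}=\sqrt{1-|B(z)|^2}\le\sqrt{2U(z)} .
\end{equation}
The function $P_zw$ has total variation at most $4/\pi y$. Integration by parts then
bounds the remaining integral by $2/\pi^2y\le1/y$.

\emph{Third estimate.} On the axis $|B-e^{2\pi ix}|^2=2(1-\cos\Delta)\le4v$. The function
$B(z)-e^{2\pi iz}$ is bounded and analytic above the axis, so its Poisson integral gives
\begin{equation}
|B(z)|\le e^{-2\pi y}+2\sqrt{V(z)} .
\label{e3}
\end{equation}

\subsection{Counting the wasted windings}

Take $N$ large, and set $y_0=\ell$, $y_1=\ell^2$, and $V_1(x)=V(x+iy_1)$. For
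$\ell^3/N\le s\le1/2$, divide the axis into the sets
\begin{equation}
A_s=\{V_1<s\},\qquad Z=\{V_1\ge1-1/\ell\},
\end{equation}
and the remainder $H_s$.

Outside $Z$, Eq.~(\ref{e2}) gives $U(x+iy_1)\ge1/(8\ell^2)$. By Eq.~(\ref{green}),
$A_s$ therefore has finite measure. By Eqs.~(\ref{apriori}) and (\ref{e1}),
\begin{equation}
|H_s|\le16\pi\ell^4D_0/s\le R,\qquad R\equiv\ell^7/s .
\end{equation}
For $|x|\le N/4$, the part of $V_1(x)$ that comes from $|x'|>N/2$ is $O(y_1/N)$.
Equation~(\ref{apriori}) then gives $\int_{|x|\le N/4}V_1=O(\ell^2)$, and Markov's
inequality gives $|A_s|\ge N/4$.

Let $k(h)=1/(h^2+R^2)$. The Riesz rearrangement inequality \cite{LIE01} states that
$\int_A\int_Ak(x-x')$ is largest, among sets $A$ of given finite measure, for an
interval. It follows that
\begin{align}
\int_{A_s}\!\int_{\mathbb R\setminus A_s}k(x-x')&\ge\int k(h)\min(|h|,|A_s|)\,dh
\nonumber\\
&\ge2\ln(|A_s|/R).
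\end{align}
The set $H_s$ contributes at most $|H_s|\pi/R\le\pi$ to the left side. Since
$R\ge y_1$,
\begin{equation}
\int_{A_s}\!\int_Z\frac{dx\,dx'}{(x-x')^2+y_1^2}\ge2\ln(Ns)-O(\ln\ell).
\label{riesz}
\end{equation}

The Poisson kernels satisfy $P_{x+iy_0}\le(y_1/y_0)P_{x+iy_1}$, so $V(x+iy_0)<\ell s$ on
$A_s$. Equation~(\ref{e3}) gives $|B(x+iy_0)|\le3\sqrt{\ell s}$ there. Thus
\begin{equation}
U(x+iy_0)\ge L\quad\text{on }A_{s(L)},\qquad s(L)=\frac{e^{-2L}}{9\ell},
\label{level}
\end{equation}
for $0\le L\le L_*=\frac12\ln(N/9\ell^4)$.

The logarithm of the modulus of a bounded analytic function is at most its Poisson
integral. Applied to $B$ above the line ${\rm Im}\,z=y_0$, this gives
\begin{equation}
U(x+iy_1)\ge\frac{y_1-y_0}\pi\int\frac{U(x'+iy_0)\,dx'}{(x-x')^2+y_1^2}.
\end{equation}
Insert this in Eq.~(\ref{e1}) with $y=y_1$ and $X=Z$. Write $U(x'+iy_0)$ as the integral
over $L$ of the indicator of $\{U\ge L\}$, and use Eqs.~(\ref{level}) and (\ref{riesz}).
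The result is
\begin{align}
D_0&\ge\frac{(1-1/\ell)^2}{2\pi^2}\int_0^{L_*}\big[2\ell-4L-O(\ln\ell)\big]\,dL
\nonumber\\
&=\frac{\ell^2}{4\pi^2}-O(\ell\ln\ell).
\end{align}
With Eq.~(\ref{def}) this proves Eq.~(\ref{goal}).

Finally, $p(x)=\lambda[1+O(\ell^2/N)]$ for $N-\ell^2\le|x|\le N$. A deficit $\lambda D$
is thus shared between the two edges of the band, and
\begin{equation}
N_{\rm eff}\le N-\frac{\ell^2}{8\pi^2}+O(\ell\ln\ell).
\end{equation}
This completes the proof of Eq.~(\ref{second}).

\section{Other pulse shapes}
\label{a_sha}

Given a normalized packet $\varphi$ and $\eta>0$, choose a normalized $\psi$ supported
in an interval $[t_0,t_0+L]$, with $\|\varphi-\psi\|\le\eta$. Replacing $\varphi$ by
$\psi$ changes each of $\mathcal A$ and $M$ by at most $2\eta$.

For $\tau\in J=[0,T-L]$, the input $\psi_\tau$ ends by the time $t_0+T$, and the target
$\psi_{\tau+T}$ begins no earlier. The argument of Appendix~\ref{a_lim} applies with
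rank at most $2N$ and gives
\begin{equation}
\sqrt F\le M\big(4\pi N/(T-L)\big)+4\eta .
\end{equation}
Since $M$ is continuous, letting $T\to\infty$ and then $\eta\to0$ proves
Eq.~(\ref{shape}).

For attainability use the medium $K_0$, whose band $|\delta|\le2\pi m/T$ tends to
$|\delta|\le2\pi\rho$. By Eq.~(\ref{l2}), the integral of $|S_0e^{-i\delta T}-1|^2$ over
the band, with respect to $\delta$, is $O(1/T)$. The band therefore contributes
$\int_{|\delta|\le2\pi\rho}p+o(1)$ to Eq.~(\ref{overlap}).

Outside the band the phase of $S_0$ has total variation $O(q)$. The integral of
$S_0e^{-i\delta T}$ over any bounded interval there is $O(q/T)$, which tends to zero.
Approximating $p$ in $L^1$ by step functions shows that this region contributes $o(1)$.
For an even spectrum that is nonincreasing in $|\delta|$, we conclude that
$\mathcal A\to M(4\pi\rho)$.

\begin{thebibliography}{99}

\bibitem{HAR92} S.~E. Harris, J.~E. Field, and A. Kasapi, Phys. Rev. A \textbf{46}, R29
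(1992).

\bibitem{HAU99} L.~V. Hau, S.~E. Harris, Z. Dutton, and C.~H. Behroozi, Nature
\textbf{397}, 594 (1999).

\bibitem{FLE00} M. Fleischhauer and M.~D. Lukin, Phys. Rev. Lett. \textbf{84}, 5094
(2000).

\bibitem{GOR07} A.~V. Gorshkov, A. Andr\'e, M. Fleischhauer, A.~S. S{\o}rensen, and
M.~D. Lukin, Phys. Rev. Lett. \textbf{98}, 123601 (2007).

\bibitem{PUR02} T. Purdy and M. Ligare, arXiv:quant-ph/0204173.

\bibitem{SHA06} R.~N. Shakhmuratov, J. Odeurs, and P. Mandel, arXiv:quant-ph/0607077.

\bibitem{THO23} K. Thompson \emph{et al.}, arXiv:2310.00432.

\bibitem{LEN01} G. Lenz, B.~J. Eggleton, C.~K. Madsen, and R.~E. Slusher, IEEE J.
Quantum Electron. \textbf{37}, 525 (2001).

\bibitem{TUC05} R.~S. Tucker, P.-C. Ku, and C.~J. Chang-Hasnain, J. Lightwave Technol.
\textbf{23}, 4046 (2005).

\bibitem{ASE17} A. Asenjo-Garcia, M. Moreno-Cardoner, A. Albrecht, H.~J. Kimble, and
D.~E. Chang, Phys. Rev. X \textbf{7}, 031024 (2017).

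\bibitem{MIL07} D.~A.~B. Miller, Phys. Rev. Lett. \textbf{99}, 203903 (2007).

\bibitem{HAN26} N. Han, R. Zhao, S. Yang, M. Li, H. Chen, and Y. Yang, arXiv:2608.10427.

\bibitem{YAN04} M.~F. Yanik and S. Fan, Phys. Rev. Lett. \textbf{92}, 083901 (2004).

\bibitem{MIL26} O.~D. Miller and F. Monticone, arXiv:2605.24738.

\bibitem{GLO90} K. Glover, J. Lam, and J.~R. Partington, Math. Control Signals Syst.
\textbf{3}, 325 (1990).

\bibitem{JAW23} T. Jawecki and P. Singh, arXiv:2312.13809.

\bibitem{FRA25} A. Fran\c{c}ois, A. Orvieto, and F. Bach, arXiv:2502.09287.

\bibitem{CHU26} M.~V. Churilov, arXiv:2607.10704.

\bibitem{GAR85} C.~W. Gardiner and M.~J. Collett, Phys. Rev. A \textbf{31}, 3761 (1985).

\bibitem{PEA00} J. Peatross, S.~A. Glasgow, and M. Ware, Phys. Rev. Lett. \textbf{84},
2370 (2000).

\bibitem{AFZ10} M. Afzelius and C. Simon, Phys. Rev. A \textbf{82}, 022310 (2010).

\bibitem{MOI17} S.~A. Moiseev \emph{et al.}, arXiv:1705.01536.

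\bibitem{PER17} N.~S. Perminov, D.~Yu. Tarankova, and S.~A. Moiseev, arXiv:1711.07014.

\bibitem{LAN80} H.~J. Landau and H. Widom, J. Math. Anal. Appl. \textbf{77}, 469 (1980).

\bibitem{LI83} P. Li and S.-T. Yau, Commun. Math. Phys. \textbf{88}, 309 (1983).

\bibitem{GON78} A.~A. Gonchar and G. L\'opez Lagomasino, Math. USSR Sb. \textbf{34}, 449
(1978).

\bibitem{BEC17} B. Beckermann and A. Townsend, SIAM J. Matrix Anal. Appl. \textbf{38},
1227 (2017).

\bibitem{LIE01} E.~H. Lieb and M. Loss, \emph{Analysis}, 2nd ed. (American Mathematical
Society, Providence, 2001), Chap.~3.

\end{thebibliography}

\end{document}
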